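\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm d}
\newcommand{\XX}{\mathscr X}
\newcommand{\MM}{\mathscr M}
\newcommand{\St}{\mathscr S}
\newcommand{\cG}{\mathcal G}
\newcommand{\cA}{\mathcal A}
\newcommand{\Leb}{\mathscr L^1}
\newcommand{\sK}{\mathsf K}
\newcommand{\sM}{\mathsf M}
\newcommand{\sv}{\mathsf v}
\newcommand{\sfc}{\mathsf c}
\newcommand{\Cost}{\operatorname{Cost}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\la}{\langle}
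\newcommand{\ra}{\rangle}

\begin{document}

\title[Large deviations with quadratic feedback]{Large deviations and BV limits of fast--slow systems with quadratic feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a large deviation principle for a slow variable driven quadratically by a fast linear diffusion, whose coefficients depend in turn on the slow variable.

The rate function is defined on curves of bounded variation and has an absolutely continuous part, a Cantor part and a jump part. The cost of a jump is given by a control problem for the rescaled fast dynamics. We show by an example that the classical action, obtained formally from the averaged Hamiltonian, can give the wrong exponential rate, even after relaxation. The proof rests on weak convergence of the cost measures and on a blow-up at their atoms.

The fast dynamics need not be stable. As an application we obtain an averaging principle that remains valid through instabilities, with BV curves as limits.
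\end{abstract}
\maketitle

\section{Introduction}

Our purpose is to determine the large deviations, as $\eps\downarrow0$, of the slow component $X^\eps$ of the system
\begin{equation}\label{sys}
\dot X=f(X)+B(X)Y+Q(X)[Y,Y],\qquad
\eps\,\dd Y=-A(X)Y\,\dd t+\sqrt\eps\,\sigma(X)\,\dd W .
\end{equation}
Here $X\in\R^d$, $Y\in\R^m$, $Q(x)$ is a symmetric bilinear map, and $W$ is a Brownian motion in $\R^m$. Such systems model a mean flow forced by the stresses of linear fluctuations \cite{BNT}.

Bouchet, Grafke, Tangarife and Vanden-Eijnden \cite{BGTV} computed the Hamiltonian of this class by a formal argument. To our knowledge no large deviation principle has been proved for it. The obstacle is that quadratic growth in $Y$ is critical: the exponential moments on which averaging theory relies are no longer all finite. We prove such a principle, and we find that its rate function is in general not the action of that Hamiltonian.

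\subsection*{A scalar example: the classical action.}
The difficulty is already visible in
\begin{equation}\label{scalar}
\dot X=Y^2-X,\qquad \eps\,\dd Y=-A(X)Y\,\dd t+\sqrt\eps\,\dd W,\qquad \inf A>0 .
\end{equation}
For frozen $X=x$ the mean of $Y^2$ is $1/(2A(x))$, which suggests the averaged equation $\dot u=1/(2A(u))-u$. The classical recipe assigns to any other absolutely continuous curve $u$ a probability of order $e^{-\cA(u)/\eps}$, where
\begin{equation}\label{classical}
\cA(u)=\int_0^T L(u,\dot u)\,\dd t,\qquad
L(x,v)=\frac{\big(2A(x)(v+x)-1\big)^2}{8(v+x)}\quad\text{if }v+x>0,
\end{equation}
and $L=+\infty$ otherwise. This Lagrangian grows only linearly, like $\frac12A(x)^2v$. Curves of bounded action can therefore develop jumps, and a very fast passage from $x_-$ to $x_+>x_-$ has action close to
\begin{equation}\label{naive}
\frac12\int_{x_-}^{x_+}A(x)^2\,\dd x .
\end{equation}

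\subsection*{The cost of a jump.}
Formula \eqref{naive} presumes that $Y$ has time to adapt to each value of $X$. But the noise can also drive $Y$ to an amplitude of order $\eps^{-1/2}$ for a time of order $\eps$, and then both variables move on the same time scale. If $A$ is strictly increasing on $[x_-,x_+]$, the true cost of the jump is
\begin{equation}\label{true}
\frac1{2(x_+-x_-)}\Big(\int_{x_-}^{x_+}A(x)\,\dd x\Big)^2 ,
\end{equation}
which is strictly smaller than \eqref{naive}. The system stores energy in $Y$ where the damping is weak and spends it where the damping is strong.

\subsection*{The action of a BV curve.}
Our main result, Theorem \ref{thm:LDP}, states that the laws of $X^\eps$ satisfy the large deviation principle with speed $1/\eps$ and rate function
\begin{equation}\label{action}
\begin{aligned}
I(u)={}&\int_0^T L(u,\dot u)\,\dd t+\int_0^T L^\infty\Big(u,\frac{\dd D^cu}{\dd|D^cu|}\Big)\,\dd|D^cu|\\
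&+\sum_{t\in[0,T)}\Delta\big(u(t_-),u(t_+)\big)+\Delta^\circ\big(u(T_-),u(T)\big).
\end{aligned}
\end{equation}
Here $L$ is the classical Lagrangian, $L^\infty$ is its recession function, and $D^cu$ is the Cantor part of the derivative of $u$. The costs $\Delta$ and $\Delta^\circ$ come from a control problem in which the rescaled fast variable is part of the state.

We assume local Lipschitz coefficients, bounded nondegenerate noise, and one Lyapunov inequality for the coupled system. In particular $A(x)$ may be unstable, so that there may be no invariant measure to average against. The zeros of $I$ then describe the typical behaviour. They are stable at almost every time and cross the unstable region by jumps of zero cost (Corollary \ref{cor:avg}).

\subsection*{The method.}
We borrow the main idea from Mielke, Rossi and Savar\'e \cite{MRS}, who studied gradient flows whose dissipation acquires linear growth in the limit. They regard the dissipation as a measure in time and bound its weak limit from below separately on the absolutely continuous part, the Cantor part and the atoms. At an atom, a blow-up in time produces the transition.

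We apply this scheme to the cost of a stochastic control. Two things change. The fast variable survives the blow-up, so the cost of a jump is not a length in the slow space. Moreover, there is no chain rule to supply the opposite inequality, and we have to construct controls that attain the bound.

\subsection*{Particular cases and earlier work.}
\begin{enumerate}[(i)]
\item Large deviations in averaging go back to Freidlin \cite{Fr}. Extensions, including fully coupled systems, are in \cite{Li,Ve,FK,Ki,Pu}. The rate functions found there are finite only on absolutely continuous curves, so these results do not cover \eqref{sys}.
\item Without feedback, that is for constant coefficients, $X^\eps$ is a quadratic functional of a Gaussian process. Such functionals were studied by Bryc and Dembo \cite{BrD}, and at the level of paths by Zani \cite{Za}. Rate functions with a singular part appeared earlier for independent increments \cite{LS,Mo}. In these cases jumps are priced by the recession function, and \eqref{naive} and \eqref{true} coincide.
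\item Deterministic systems of this type near marginal stability were analysed by formal expansions in \cite{MC}. Differential equations driven by squares of impulses occur in control theory \cite{BR}.
\item Our probabilistic framework is the weak convergence method \cite{DE,BoD,BuD}; see \cite{DS} for its use in averaging. The moment formulation of $L$ is dual to the matrix inequality of linear--quadratic control \cite{Wi}.
\end{enumerate}
We do not treat degenerate noise, exit times or invariant measures.

\subsection*{Plan of the paper.}
Section \ref{sec:control} recalls the control formulation and motivates the definitions, which are given in Section \ref{sec:setting}. Section \ref{sec:main} contains the lower bound for the cost (Theorem \ref{thm:lower}), its optimality (Theorem \ref{thm:recovery}) and the large deviation principle. We close with examples.

\section{The control formulation and its two regimes}\label{sec:control}

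We fix $T>0$ and initial data $X(0)=x_0$, $Y(0)=y_0$, and we take $\eps\le1$. We write
\[
b_x(y):=f(x)+B(x)y+Q(x)[y,y],\qquad a(x):=\sigma(x)\sigma(x)^\top .
\]

\subsection*{Controls and the variational formula.}
A \emph{control} is an $\R^m$-valued process $w$, progressively measurable for the augmented filtration of $W$, such that $\Cost(w):=\frac12\int_0^T|w|^2\,\dd t$ is bounded by a deterministic constant. We denote by $X^{\eps,w}$ the slow component of the solution of
\begin{equation}\label{controlled}
\dot X=b_X(Y),\qquad \eps\,\dd Y=\pi\,\dd t+\sqrt\eps\,\sigma(X)\,\dd W,\qquad \pi:=-A(X)Y+\sigma(X)w,
\end{equation}
with the same initial data. Note that $\frac12|w|^2=c_X(Y,\pi)$, where
\[
c_x(y,\pi):=\tfrac12\big|\sigma(x)^{-1}\big(\pi+A(x)y\big)\big|^2 .
\]
Suppose that \eqref{controlled} has a unique global strong solution for every control. The Bou\'e--Dupuis formula (\cite{BoD}, \cite[Chapter 3]{BuD}) then gives, for every bounded Borel functional $G$,
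\begin{equation}\label{BD}
-\eps\log\E\,e^{-G(X^\eps)/\eps}=\inf_w\E\big[\Cost(w)+G(X^{\eps,w})\big].
\end{equation}

\subsection*{The averaged regime.}
For a polynomial $g(y)$ of degree at most two and a symmetric matrix $a$, set
\[
\cG_ag(y,\pi):=\pi\cdot\nabla g(y)+\tfrac12\,a:\mathrm D^2g .
\]
It\^o's formula reads
\begin{equation}\label{ito}
\eps\,\dd g(Y)=\cG_{a(X)}g(Y,\pi)\,\dd t+\sqrt\eps\,\nabla g(Y)\cdot\sigma(X)\,\dd W .
\end{equation}
So we expect the local time averages of $\cG_{a(X)}g$ to vanish in the limit. The velocity $b_x$, the cost $c_x$ and $\cG_ag$ are all polynomials of degree at most two in $(y,\pi)$. Hence only finitely many moments are involved.

\subsection*{The jump regime.}
Near a time $t$, put $\xi(s)=X(t+\eps s)$ and $\theta(s)=\sqrt\eps\,Y(t+\eps s)$. The noise and the terms $f$ and $BY$ formally disappear as $\eps\downarrow0$. We are left with $\xi'=Q(\xi)[\theta,\theta]$, at the cost $\int c_\xi(\theta,\theta')\,\dd s$. We now turn these two observations into definitions.

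\section{The setting and preliminary results}\label{sec:setting}

The following assumptions hold from now on.
\begin{itemize}
\item[(C1)] The maps $f,B,Q,A,\sigma$ are locally Lipschitz on $\R^d$. Moreover $\sigma$ is bounded and $\sigma(x)$ is invertible for every $x$.
\item[(C2)] There are a function $\Phi\in\mathrm C^1(\R^d;[0,\infty))$ with compact sublevels, a symmetric positive definite matrix $P$, and $\alpha,\kappa>0$ such that
\[
\nabla\Phi(x)\cdot b_x(y)-Py\cdot A(x)y\le-\alpha|y|^2+\kappa\big(1+\Phi(x)\big)\quad\text{for all }x,y .
\]
\end{itemize}
Let $g_P(y):=\frac12Py\cdot y$. Writing $\pi=-A(x)y+\sigma(x)w$ and using Young's inequality, we get
\begin{equation}\label{energy}
\nabla\Phi(x)\cdot b_x(y)+\cG_{a(x)}g_P(y,\pi)+\tfrac\alpha2|y|^2\le C\big(1+\Phi(x)+c_x(y,\pi)\big)
\end{equation}
for all $x,y,\pi$. Dilating $(y,\pi)$ to infinity gives
\begin{equation}\label{energyhom}
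\nabla\Phi(x)\cdot Q(x)[y,y]+Py\cdot\pi+\tfrac\alpha2|y|^2\le C\,c_x(y,\pi).
\end{equation}
For $x$ in a compact set $\sK$, the coefficients of the polynomials $b_x$ and $c_x$ are bounded and Lipschitz in $x$, and
\begin{equation}\label{pibound}
|\pi|^2\le C_\sK\big(|y|^2+c_x(y,\pi)\big).
\end{equation}
We call a matrix \emph{stable} if its eigenvalues have positive real part. For a symmetric matrix $V$ we write $Q(x):V=\sum_{i,j}V_{ij}\,Q(x)[e_i,e_j]$.

\subsection{Stationary moments and the Lagrangian}
Let $\MM$ be the cone of linear functionals $g\mapsto\la g,M\ra$ on the polynomials of degree at most two in $(y,\pi)\in\R^{2m}$ that are nonnegative on squares. We identify it with the positive semidefinite matrices of order $1+2m$, and we use the trace norm
\[
|M|=\la1+|y|^2+|\pi|^2,M\ra .
\]
A nonnegative polynomial of degree two is a sum of squares, so every $M\in\MM$ preserves inequalities. For a positive definite matrix $a$, the cone of \emph{stationary moments} is
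\[
\St(a):=\big\{M\in\MM:\ \la\cG_ag,M\ra=0\ \text{for all polynomials $g(y)$ of degree at most two}\big\}.
\]

\begin{definition}[Lagrangian]
For $x,v\in\R^d$ and $\tau\ge0$ we set
\begin{equation}\label{Lambda}
\Lambda(x,\tau,v):=\inf\big\{\la c_x,M\ra:\ M\in\St(a(x)),\ \la1,M\ra=\tau,\ \la b_x,M\ra=v\big\},
\end{equation}
with $\inf\emptyset=+\infty$. We put $L(x,v):=\Lambda(x,1,v)$ and $L^\infty(x,v):=\Lambda(x,0,v)$.
\end{definition}

Applying $M$ to \eqref{energy} and \eqref{pibound}, we see that every competitor in \eqref{Lambda} satisfies
\begin{equation}\label{coercive}
|M|\le C_\sK\big(\tau+|v|+\la c_x,M\ra\big)\qquad\text{if }x\in\sK .
\end{equation}
Hence the infimum is attained when it is finite, and $\Lambda$ is lower semicontinuous. It is also convex and positively $1$-homogeneous in $(\tau,v)$, so $L^\infty(x,\cdot)$ is the recession function of $L(x,\cdot)$.

To compare with \cite{BGTV}, let $B=0$ and $p\in\R^d$. Suppose that a symmetric matrix $Z$ solves the Riccati equation $ZA+A^\top Z=2ZaZ+p\cdot Q$ at $x$, with $A-2aZ$ stable. For $g(y)=Zy\cdot y$ and $\pi=-Ay+\sigma w$ we have
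\[
p\cdot b_x-c_x+\cG_ag=p\cdot f+a:Z-\tfrac12|w-2\sigma^\top Zy|^2 .
\]
Thus $\sup_v\big(p\cdot v-L(x,v)\big)=p\cdot f+a:Z$, the supremum being attained by the stationary Gaussian process with feedback $w=2\sigma^\top Zy$. This is the classical Hamiltonian.

The next lemma shows that linear feedbacks always suffice. Given $\bar y\in\R^m$ and a stable matrix $\Gamma$, let $N(a)\in\MM$ denote the moments of the pair $(y,-\Gamma(y-\bar y))$, where $y$ is Gaussian with mean $\bar y$ and covariance
\[
\Sigma[a]:=\int_0^\infty e^{-s\Gamma}a\,e^{-s\Gamma^\top}\,\dd s .
\]
This Gaussian law is invariant for $\dd y=-\Gamma(y-\bar y)\,\dd s+a^{1/2}\dd W$, so $N(a)\in\St(a)$.

\begin{lemma}[Gaussian realization]\label{lem:gauss}
Let $\bar a$ be positive definite and let $M\in\St(\bar a)$ with $\la1,M\ra=1$. Then $\bar y$ and $\Gamma$ can be chosen so that $M-N(\bar a)$ belongs to $\MM$ and vanishes on the polynomials in $y$ alone, and
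\begin{equation}\label{NLip}
|N(a)-N(a')|\le C\,|\bar a^{-1}|\,|a-a'|\,|M|
\end{equation}
for all positive definite $a,a'$, with $C$ depending only on $m$.
\end{lemma}

\begin{proof}
Set $\bar y=\la y,M\ra$ and
\[
\Sigma=\la(y-\bar y)(y-\bar y)^\top,M\ra,\qquad \Xi=\la\pi(y-\bar y)^\top,M\ra,\qquad \Pi=\la\pi\pi^\top,M\ra .
\]
Stationarity means that $\la\pi,M\ra=0$ and $\Xi+\Xi^\top=-\bar a$. The matrix $\big(\begin{smallmatrix}\Sigma&\Xi^\top\\ \Xi&\Pi\end{smallmatrix}\big)$ is positive semidefinite. So $\Sigma z=0$ implies $\Xi z=0$, hence $\bar az\cdot z=0$ and $z=0$. Thus $\Sigma$ is positive definite.

Take $\Gamma:=-\Xi\Sigma^{-1}$. Then $\Gamma\Sigma+\Sigma\Gamma^\top=\bar a$, so $\Gamma$ is stable and $\Sigma[\bar a]=\Sigma$. The moments $N(\bar a)$ agree with $M$, except that $\Pi$ is replaced by $\Xi\Sigma^{-1}\Xi^\top\le\Pi$. This proves the first claim.

For $k=|\bar a^{-1}|\,|a-a'|$ we have $\pm(a-a')\le k\bar a$, and therefore $\pm(\Sigma[a]-\Sigma[a'])\le k\Sigma$. It follows that $\pm(N(a)-N(a'))$ is bounded above by $k$ times the covariance matrix of $N(\bar a)$, whose trace is at most $|M|$. This gives \eqref{NLip}.
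\end{proof}

\subsection{Transitions and the BV action}

\begin{definition}[Jump costs]\label{def:jump}
A \emph{transition} is a pair $\xi\in\mathrm C^1([0,S];\R^d)$, $\theta\in H^1(0,S;\R^m)$, for some $S>0$, such that
\[
\xi'=Q(\xi)[\theta,\theta],\qquad\theta(0)=0 .
\]
It is \emph{closed} if also $\theta(S)=0$. Its \emph{cost} is $\int_0^Sc_\xi(\theta,\theta')\,\dd s$. We set
\[
\Delta(x_-,x_+):=\lim_{\delta\downarrow0}\ \inf\big\{\text{costs of closed transitions with }|\xi(0)-x_-|+|\xi(S)-x_+|\le\delta\big\}.
\]
The cost $\Delta^\circ\le\Delta$ is defined in the same way, using all transitions.
\end{definition}

Clearly $\Delta(x,x)=0$. By \eqref{energyhom}, every transition satisfies
\begin{equation}\label{transbound}
\Phi(\xi(s))+\frac\alpha2\int_0^s|\theta|^2\le\Phi(\xi(0))+C\int_0^Sc_\xi(\theta,\theta')\qquad\text{for }s\in[0,S].
\end{equation}

Our path space is $\XX:=L^1(0,T;\R^d)\times\R^d$. We regard an element as a curve $u$, defined almost everywhere, together with a final value $u(T)$. If $u$ has bounded variation, we write $\dot u\,\Leb+D^cu$ for the diffuse part of $Du$ (see \cite{AFP}), and we put $u(0_-):=x_0$.

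\begin{definition}[BV action]
The action $I:\XX\to[0,\infty]$ is given by \eqref{action} on curves of bounded variation, and is $+\infty$ elsewhere.
\end{definition}

By homogeneity, the first two terms in \eqref{action} add up to
\begin{equation}\label{diffuse}
\int_0^T\Lambda\Big(u,\frac{\dd\Leb}{\dd\lambda},\frac{\dd(\dot u\Leb+D^cu)}{\dd\lambda}\Big)\,\dd\lambda
\end{equation}
for any finite nonatomic measure $\lambda$ with $\Leb+|D^cu|\ll\lambda$.

We will use Gronwall's lemma in the following form. Let $\sK'$ be the closed $1$-neighbourhood of a compact set $\sK$. Let $\sv(s,x)$ be integrable in $s\in[0,S]$ and $k(s)$-Lipschitz in $x\in\sK'$, with $\int_0^Sk\le k_0$. Let $\tilde z:[0,S]\to\sK$ be piecewise absolutely continuous. Its \emph{defect} $\varrho$ is the sum of $\int_0^S|\tilde z'-\sv(s,\tilde z)|$, the sizes of its jumps, and $|\tilde z(0)-z_0|$. If $\varrho<e^{-k_0}$, then the solution of $z'=\sv(s,z)$, $z(0)=z_0$, exists on $[0,S]$ and
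\begin{equation}\label{gronwall}
\sup|z-\tilde z|\le e^{k_0}\varrho .
\end{equation}
This bound does not depend on $S$.

\subsection{Controlled paths}
We separate the probabilistic estimates from the analysis by means of the auxiliary process
\begin{equation}\label{zeta}
\eps\,\dd\zeta=-\zeta\,\dd t+\sqrt\eps\,\sigma(X)\,\dd W,\qquad\zeta(0)=y_0 .
\end{equation}

\begin{definition}[Paths and their error]
An \emph{$\eps$-path} is a quadruple of deterministic functions $(X,Y,\zeta,w)$ on $[0,T]$, with $X,Y,\zeta$ continuous and $w\in L^2$, with the following property. Setting $\pi=-A(X)Y+\sigma(X)w$ and $\eta=Y-\zeta$, we have $\eta\in H^1$ and
\[
\dot X=b_X(Y),\quad X(0)=x_0,\qquad\eps\dot\eta=\pi+\zeta,\quad\eta(0)=0 .
\]
Its \emph{error} is
\[
\err:=\sup_t\Big|\int_0^t\big(2|\zeta|^2-\tr a(X)\big)\Big|+\sum_g\sup_t\Big|\eps g(Y(t))-\int_0^t\cG_{a(X)}g(Y,\pi)\Big|,
\]
where $g$ runs over the monomials in $y$ of degree one and two.
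\end{definition}

\begin{lemma}\label{lem:err}
For every control, the system \eqref{controlled}, \eqref{zeta} has a unique global strong solution, and almost every sample of it is an $\eps$-path. If $\sup_\eps\E\Cost(w_\eps)<\infty$, then $\err\to0$ in probability as $\eps\downarrow0$.
\end{lemma}

\begin{proof}
Local existence and uniqueness follow from (C1). By \eqref{ito} and \eqref{energy}, the process $\mathcal V=\Phi(X)+\eps g_P(Y)$ satisfies
\[
\dd\mathcal V+\tfrac\alpha2|Y|^2\,\dd t\le C(1+\mathcal V+|w|^2)\,\dd t+\sqrt\eps\,PY\cdot\sigma(X)\,\dd W .
\]
We stop at the exit times from the sublevels of $\mathcal V$ and apply Gronwall's lemma. This excludes explosion and gives $\E\int_0^T|Y|^2\le C(1+\E\Cost(w))$. Subtracting \eqref{zeta} from \eqref{controlled} gives the equation for $\eta$. By \eqref{ito} and Doob's inequality, the sum over $g$ in the error has expectation $O(\sqrt\eps)$.

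Next,
\[
\eps|\zeta(t)|^2-\eps|y_0|^2+\int_0^t\big(2|\zeta|^2-\tr a(X)\big)=2\sqrt\eps\int_0^t\zeta\cdot\sigma(X)\,\dd W .
\]
Hence $\sup_t\E|\zeta(t)|^2\le C$, and the integral on the left tends to zero in probability for each fixed $t$. The convergence is uniform in $t$, because $\int_0^t|\zeta|^2$ is nondecreasing and $a$ is bounded.
\end{proof}

\section{Compactness, convergence and large deviations}\label{sec:main}

We first treat the two inequalities between cost and action separately. The lower bound is a deterministic statement.

\begin{theorem}[Compactness and lower bound]\label{thm:lower}
Let $(X_n,Y_n,\zeta_n,w_n)$ be $\eps_n$-paths with $\eps_n\to0$, $\err_n\to0$ and $\sup_n\Cost(w_n)<\infty$. Then a subsequence of $(X_n)$ converges boundedly and at every time, hence in $\XX$, to a curve $u$ of bounded variation with
\[
I(u)\le\liminf_{n\to\infty}\Cost(w_n).
\]
\end{theorem}

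\begin{proof}
We may assume that $\Cost(w_n)$ converges, and we pass to subsequences without relabelling.

\underline{A priori bounds and limit measures.}
By \eqref{energy} and the definition of the error,
\[
\Phi(X_n(t))+\frac\alpha2\int_0^t|Y_n|^2\le\Phi(x_0)+C\err_n+C\int_0^t\big(1+\Phi(X_n)+|w_n|^2\big).
\]
So all $X_n$ take values in one compact set $\sK$, and $Y_n,\pi_n$ are bounded in $L^2$. We also have
\begin{equation}\label{zetabound}
\int_{t_1}^{t_2}|\zeta_n|^2\le C(t_2-t_1)+\err_n\qquad\text{for }0\le t_1\le t_2\le T,
\end{equation}
so $\eta_n$ is bounded in $L^2$. In particular we may assume that $\eps_n|\eta_n(t)|^2\to0$ for almost every $t$.

Define the $\MM$-valued measures $M_n$ and the cost measures $\mu_n$ on $[0,T]$ by
\[
\la g,M_n\ra:=g(Y_n,\pi_n)\,\Leb,\qquad \mu_n:=\tfrac12|w_n|^2\Leb=\la c_{X_n},M_n\ra .
\]
Their masses are bounded, so we may assume that $M_n\rightharpoonup^*M$ and $\mu_n\rightharpoonup^*\mu$ in duality with $\mathrm C([0,T])$. The trace measures $\nu_n:=|M_n|$ converge to $\nu:=|M|$. We have $\la1,M\ra=\Leb$, $\mu\le C\nu$ and $\mu([0,T])=\lim\Cost(w_n)$.

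Since $|\dot X_n|\Leb\le C\nu_n$, Helly's theorem gives $X_n\to u$ at every time, with $u$ of bounded variation and $|Du|\le C\nu$. Let $\mathrm J$ be the countable set formed by $0$, $T$ and the atoms of $\nu$.

\underline{The diffuse part.}
Write $M=\sM\nu$ with $\sM(t)\in\MM$. For a polynomial $g(y)$ of degree at most two, we have $\eps_ng(Y_n)\to0$ in $L^1$. As $\err_n\to0$, it follows that $\cG_{a(X_n)}g(Y_n,\pi_n)\to0$ in distributions on $(0,T)$. Since $a(X_n)\to a(u)$ in $L^1$, we obtain
\[
\la\pi\cdot\nabla g,M\ra+\tfrac12\,a(u):\mathrm D^2g\ \Leb=0\quad\text{in }(0,T).
\]
Thus $\sM(t)\in\St(a(u(t)))$ for $\nu$-almost every $t\notin\mathrm J$.

Let $t\notin\mathrm J$ and $\varrho>0$. Because $\nu(\{t\})=0$, there is an open interval $U\ni t$ on which $|X_n-u(t)|\le\varrho$ for all large $n$. The coefficients of $c_x$ and $b_x$ are Lipschitz on $\sK$, so in the limit
\[
\big|\mu-\la c_{u(t)},M\ra\big|+\big|Du-\la b_{u(t)},M\ra\big|\le C\varrho\,\nu\quad\text{in }U .
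\]
We differentiate with respect to $\nu$ at $t$ and let $\varrho\downarrow0$. For $\nu$-almost every $t\notin\mathrm J$ this gives
\[
\frac{\dd\mu}{\dd\nu}=\la c_u,\sM\ra,\qquad\frac{\dd Du}{\dd\nu}=\la b_u,\sM\ra,\qquad\frac{\dd\Leb}{\dd\nu}=\la1,\sM\ra .
\]
So $\sM(t)$ is a competitor in \eqref{Lambda}. By \eqref{diffuse}, $\mu([0,T]\setminus\mathrm J)$ is at least the sum of the first two terms in \eqref{action}.

\underline{Blow-up at the atoms.}
It remains to prove that
\begin{equation}\label{atoms}
\mu(\{t\})\ge\Delta(u(t_-),u(t_+))\quad\text{for }t\in\mathrm J\setminus\{T\},\qquad
\mu(\{T\})\ge\Delta^\circ(u(T_-),u(T)).
\end{equation}
Let first $0<t<T$. Choose $t_1<t<t_2$ outside $\mathrm J$ at which $\eps_n|\eta_n|^2\to0$, and put $\ell=t_2-t_1\le1$. For $0\le s\le S_n:=\ell/\eps_n$ set
\[
\xi_n(s):=X_n(t_1+\eps_ns),\qquad\theta_n(s):=\sqrt{\eps_n}\,\eta_n(t_1+\eps_ns).
\]
Then $\theta_n(0)\to0$ and $\theta_n(S_n)\to0$. With constants independent of $n$ and $\ell$,
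\begin{equation}\label{H1}
\int_0^{S_n}\big(|\theta_n|^2+|\theta_n'|^2\big)\,\dd s=\int_{t_1}^{t_2}\big(|\eta_n|^2+|\pi_n+\zeta_n|^2\big)\,\dd r\le C .
\end{equation}
Inserting $Y_n=\eta_n+\zeta_n$ in the equations, we find
\begin{align*}
\int_0^{S_n}\big|\xi_n'-Q(\xi_n)[\theta_n,\theta_n]\big|\,\dd s&\le C\int_{t_1}^{t_2}\big(1+|Y_n|+|\eta_n||\zeta_n|+|\zeta_n|^2\big)\,\dd r,\\
\int_0^{S_n}c_{\xi_n}(\theta_n,\theta_n')\,\dd s&=\frac12\int_{t_1}^{t_2}\big|w_n+\sigma(X_n)^{-1}(\mathrm{Id}-A(X_n))\zeta_n\big|^2\,\dd r .
\end{align*}
By \eqref{zetabound} and the Cauchy--Schwarz inequality, the upper limits of these two quantities are at most $C\sqrt\ell$ and $\mu([t_1,t_2])+C\sqrt\ell$, respectively.

Add a unit interval at each end of $[0,S_n]$. On these intervals extend $\theta_n$ affinely to zero and $\xi_n$ by constants. Both quantities change by $o(1)$. Now keep $\theta_n$, and replace $\xi_n$ by the exact solution of $\xi'=Q(\xi)[\theta_n,\theta_n]$ with the same initial value. If $\ell$ is small, then by \eqref{gronwall} and \eqref{H1} the curve moves by at most $C\sqrt\ell+o(1)$. By \eqref{H1} again, the cost changes by at most $C\sqrt\ell+o(1)$.

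For large $n$ we have thus built a closed transition whose endpoints are within $C\sqrt\ell$ of $u(t_1)$ and $u(t_2)$, and whose cost is at most $\mu([t_1,t_2])+C\sqrt\ell$. Letting $t_1\uparrow t$ and $t_2\downarrow t$ proves \eqref{atoms} at $t$.

For $t=0$ we take $t_1=0$, where $X_n=x_0$ and $\eta_n=0$. For $t=T$ we take $t_2=T$ and extend only on the left, which gives a transition that need not be closed. This proves \eqref{atoms}, and adding the diffuse part we get $\mu([0,T])\ge I(u)$.
\end{proof}

\begin{theorem}[Optimality of the bound]\label{thm:recovery}
Let $I(u)<\infty$ and $\delta>0$. There are controls $w_\eps$ such that
\[
\Cost(w_\eps)\le I(u)+\delta\quad\text{almost surely},\qquad
\lim_{\eps\downarrow0}\Prob\big(\|X^{\eps,w_\eps}-u\|_\XX>\delta\big)=0 .
\]
\end{theorem}

\begin{proof}
We fix a small $\varrho\in(0,1)$. In the first two steps, constants may depend on $u$ but not on $\varrho$.

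\underline{Choice of the moments and of the transitions.}
Let $\lambda=\Leb+|D^cu|$. The minimizers in \eqref{Lambda} for the integrand of \eqref{diffuse} form a multifunction of $t$ with Borel graph and, $\lambda$-almost everywhere, nonempty values. It has a $\lambda$-measurable selection $\sM$ \cite[Chapter III]{CV}, which is $\lambda$-integrable by \eqref{coercive}. The nonatomic measure $M:=\sM\lambda$ satisfies
\[
\la1,M\ra=\Leb,\qquad\la b_u,M\ra=\dot u\Leb+D^cu,
\]
and the total mass of $\la c_u,M\ra$ is \eqref{diffuse}.

Choose a finite set $\mathrm J_0\supset\{0,T\}$ such that the jumps of $u$ outside $\mathrm J_0$ have total size at most $\varrho$. For each $t\in\mathrm J_0$, choose a transition $(\xi_t,\theta_t)$ on $[0,S_t]$, closed if $t<T$. We require that its endpoints be within $\varrho/\#\mathrm J_0$ of those of the jump at $t$, and that its cost exceed the corresponding term of \eqref{action} by at most $\varrho/\#\mathrm J_0$.

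By \eqref{transbound}, the curve $u$ and all the $\xi_t$ lie in a closed ball $\sK$ that does not depend on $\varrho$. Since $\Phi$ is Lipschitz on $\sK$ and $u$ has bounded variation, \eqref{transbound} and \eqref{pibound} also give
\begin{equation}\label{sumtheta}
\sum_{t\in\mathrm J_0}\int_0^{S_t}\big(|\theta_t|^2+|\theta_t'|^2\big)\,\dd s\le C .
\end{equation}

Take a partition $0=t_0<\dots<t_k=T$ containing $\mathrm J_0$, such that $|M|(U_j)\le\varrho$ for each interval $U_j=(t_{j-1},t_j)$. Then $u$ oscillates by at most $C\varrho$ on $U_j$. Put
\[
h_j:=t_j-t_{j-1},\qquad M_j:=\frac{M(U_j)}{h_j},\qquad\bar a_j:=\frac1{h_j}\int_{U_j}a(u)\,\dd t .
\]
Then $M_j\in\St(\bar a_j)$, $\la1,M_j\ra=1$, $|\bar a_j^{-1}|\le C$ and $\sum_jh_j|M_j|\le C$. Let $\bar y_j,\Gamma_j,N_j$ be given by Lemma \ref{lem:gauss}, and define
\[
\sv_j(x):=\la b_x,N_j(a(x))\ra,\qquad\sfc_j(x):=\la c_x,N_j(a(x))\ra .
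\]
By that lemma, $\sv_j$ and $\sfc_j$ are $C|M_j|$-Lipschitz on $\sK'$. Moreover, for $x\in\sK$ within $C\varrho$ of the values of $u$ on $U_j$,
\begin{equation}\label{consistency}
\begin{aligned}
\Big|h_j\sv_j(x)-\int_{U_j}\la b_u,\dd M\ra\Big|&\le C\varrho\,h_j|M_j|,\\
h_j\sfc_j(x)-\int_{U_j}\la c_u,\dd M\ra&\le C\varrho\,h_j|M_j| .
\end{aligned}
\end{equation}

\underline{An exact trajectory close to $u$.}
Cut $[0,T]$ at each $t\in\mathrm J_0$ and insert there the interval $[0,S_t]$. On the resulting interval consider the following differential equation and running cost. On $U_j$ they are $z'=\sv_j(z)$ and $\sfc_j(z)$. On an inserted interval they are $z'=Q(z)[\theta_t,\theta_t]$ and $c_z(\theta_t,\theta_t')$. By \eqref{sumtheta}, their Lipschitz constants on $\sK'$ have integral at most $C$.

Let $\tilde z$ equal $\xi_t$ on the inserted intervals, and the affine interpolation between $u(t_{j-1\,+})$ and $u(t_{j\,-})$ on $U_j$. By \eqref{consistency} and the choice of $\mathrm J_0$ and of the transitions, $\tilde z$ has defect at most $C\varrho$ for the initial value $x_0$. Its total cost is at most $I(u)+C\varrho$.

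By \eqref{gronwall}, the exact solution $\hat z$ starting at $x_0$ stays within $C\varrho$ of $\tilde z$, and its total cost $\hat c$ is at most $I(u)+C\varrho$. Let $\hat u\in\XX$ consist of the restrictions of $\hat z$ to the $U_j$, together with the final value of $\hat z$. We now fix $\varrho$ so small that
\begin{equation}\label{hat}
\|\hat u-u\|_\XX<\delta,\qquad\hat c<I(u)+\delta .
\end{equation}

\underline{Construction of the controls.}
Consider the \emph{windows} $[t,t+\eps S_t]$ for $t\in\mathrm J_0\setminus\{T\}$, and $[T-\eps S_T,T]$. They are disjoint for small $\eps$. On the window of $t$, with left endpoint $t'$, put
\[
\beta_\eps(r):=\eps^{-1/2}\theta_t\big((r-t')/\eps\big),
\]
and let $\beta_\eps=0$ elsewhere. Then $\beta_\eps\in H^1(0,T)$ and $\beta_\eps(0)=0$.

Let $\chi$ be a compactly supported Lipschitz function equal to $1$ near $\sK'$. We solve
\[
\dot X=\chi(X)\,b_X(\bar Y+\beta_\eps),\qquad\eps\,\dd\bar Y=\bar\pi\,\dd r+\sqrt\eps\,\sigma(X)\,\dd W,\qquad\bar\pi:=-\Gamma_j(\bar Y-\bar y_j)\ \text{ on }U_j,
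\]
with initial data $(x_0,y_0)$. The solution is global, and $X$ is bounded. Since the $\Gamma_j$ are stable and $\sigma$ is bounded, $\sup_{\eps,r}\E|\bar Y(r)|^2<\infty$. Set
\[
Y:=\bar Y+\beta_\eps,\qquad\pi:=\bar\pi+\eps\dot\beta_\eps,\qquad\tilde w:=\sigma(X)^{-1}\big(\pi+A(X)Y\big).
\]
As long as $\chi(X)=1$, the pair $(X,Y)$ solves \eqref{controlled} with $w=\tilde w$.

We need two limits. First, by the moment bound, the integral of $1+|\bar Y|^2+|\bar\pi|^2$ over the windows tends to zero in probability. Second, for every polynomial $g(y,\pi)$ of degree at most two and every $[r_1,r_2]\subset\overline U_j$,
\begin{equation}\label{ergodic}
\int_{r_1}^{r_2}\Big(g(\bar Y,\bar\pi)-\la g,N_j(a(X))\ra\Big)\,\dd r\to0\quad\text{in probability}.
\end{equation}
Indeed, as $\Gamma_j$ is stable, there are a constant $g_0$ and a polynomial $g_1(y)$ of degree at most two such that
\[
g\big(y,-\Gamma_j(y-\bar y_j)\big)=g_0+\Gamma_j(y-\bar y_j)\cdot\nabla g_1(y).
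\]
Since $N_j(a)\in\St(a)$, we have $\la g,N_j(a)\ra=g_0+\frac12a:\mathrm D^2g_1$. So the integrand in \eqref{ergodic} equals $-\cG_{a(X)}g_1(\bar Y,\bar\pi)$. It\^o's formula \eqref{ito} for $\bar Y$ and the moment bound give \eqref{ergodic}.

\underline{Convergence of the controlled system.}
Every sequence $\eps\downarrow0$ has a subsequence along which both limits hold almost surely, for all $g$ and a countable dense set of $r_1,r_2$ containing the nodes. Fix such an outcome. We follow $X$ through the windows and the intervals between them, in their order. At the start of each piece, by induction, $X$ converges to the corresponding value of $\hat z$.

On a window, in the variable $s=(r-t')/\eps$, we have
\[
\sqrt\eps\,Y=\theta_t+o(1),\qquad\sqrt\eps\,\pi=\theta_t'+o(1)\qquad\text{in }L^2(0,S_t).
\]
By \eqref{gronwall}, $X$ converges uniformly to the corresponding piece of $\hat z$, and $\frac12\int|\tilde w|^2$ converges to the cost of this piece.

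On the part of $U_j$ outside the windows we have $\beta_\eps=0$ and $|\dot X|\le C(1+|\bar Y|^2)$. By \eqref{ergodic}, the upper limit of the variation of $X$ on any subinterval is bounded by a constant times its length. So a subsequence of $X$ converges uniformly to a Lipschitz curve $x$. By \eqref{ergodic} again,
\[
g(\bar Y,\bar\pi)\Leb\rightharpoonup^*\la g,N_j(a(x))\ra\Leb\quad\text{on }\overline U_j .
\]
Hence $\dot x=\chi(x)\sv_j(x)$, and the cost converges to $\int_{U_j}\sfc_j(x)$. By uniqueness, $x$ is the corresponding piece of $\hat z$.

We conclude that $X\to\hat u$ in $\XX$ and $\frac12\int_0^T|\tilde w|^2\to\hat c$ in probability, and that $\chi(X)\equiv1$ with probability tending to one. Let $w_\eps$ equal $\tilde w$ until $X$ leaves $\{\chi=1\}$ or the accumulated cost reaches $I(u)+\delta$, and let $w_\eps=0$ afterwards. By pathwise uniqueness and \eqref{hat}, $X^{\eps,w_\eps}=X$ with probability tending to one. The theorem follows from \eqref{hat}.
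\end{proof}

We can now prove our main result.

\begin{theorem}[Large deviation principle]\label{thm:LDP}
Assume {\upshape(C1,2)}. Then $I$ has compact sublevels in $\XX$, and for every Borel set $E\subset\XX$
\[
-\inf_{\operatorname{int}E}I\le\liminf_{\eps\downarrow0}\eps\log\Prob(X^\eps\in E)\le\limsup_{\eps\downarrow0}\eps\log\Prob(X^\eps\in E)\le-\inf_{\overline E}I .
\]
\end{theorem}

\begin{proof}
\underline{The sublevels are compact.}
Let $\sup_nI(u_n)<\infty$. By Theorem \ref{thm:recovery} and Lemma \ref{lem:err}, for each $n$ there is an $\eps_n$-path with
\[
\eps_n+\err_n+\|X_n-u_n\|_\XX\le1/n,\qquad\Cost(w_n)\le I(u_n)+1/n .
\]
By Theorem \ref{thm:lower}, a subsequence of $(u_n)$ converges to some $u$ with $I(u)\le\liminf I(u_n)$. The same theorem, applied to samples with $w=0$, shows that $I$ has a zero.

\underline{The Laplace principle.}
On a Polish space, and for a rate function with compact sublevels, the large deviation principle is equivalent to the following property \cite[Section 1.2]{DE}: for every bounded continuous $G$, the left side of \eqref{BD} converges to $G_*:=\inf(I+G)$.

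The controls of Theorem \ref{thm:recovery} show that its upper limit is at most $G_*$.

For the converse, fix $\delta\in(0,1)$. There is $\varrho>0$ such that every $\eps$-path with $\eps+\err\le\varrho$ satisfies
\[
\Cost(w)+G(X)\ge G_*-\delta .
\]
Otherwise we would have a sequence of paths violating this inequality, with $\eps_n+\err_n\to0$. Their costs would be bounded, and Theorem \ref{thm:lower} would give a contradiction.

Now let $w_\eps$ be optimal in \eqref{BD} up to $\delta$. Then $\E\Cost(w_\eps)\le2\sup|G|+1$, so $\err\to0$ in probability by Lemma \ref{lem:err}. Since $\Cost+G$ is bounded below, the lower limit of \eqref{BD} is at least $G_*-2\delta$.
\end{proof}

\begin{corollary}[Averaging through instabilities]\label{cor:avg}
The set $\mathscr Z:=\{I=0\}$ is nonempty and compact. For every $\delta>0$, the probability that $X^\eps$ is at distance at least $\delta$ from $\mathscr Z$ is exponentially small in $1/\eps$. A curve $u$ of bounded variation belongs to $\mathscr Z$ if and only if the following conditions hold.
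\begin{enumerate}[\upshape(i)]
\item For almost every $t$ the matrix $A(u(t))$ is stable and $\dot u=f(u)+Q(u):V$, where $V$ solves $A(u)V+VA(u)^\top=a(u)$.
\item For $|D^cu|$-almost every $t$ we have $\frac{\dd D^cu}{\dd|D^cu|}=Q(u):V$ for some $V\ge0$ with $A(u)V+VA(u)^\top=0$. In particular, $A(u(t))$ has an eigenvalue on the imaginary axis.
\item All the jump costs in \eqref{action} vanish.
\end{enumerate}
\end{corollary}

\begin{proof}
The first two assertions follow from Theorem \ref{thm:LDP}. Let $M$ be a competitor in \eqref{Lambda} with $\la c_x,M\ra=0$, and put $V=\la yy^\top,M\ra$. By the Cauchy--Schwarz inequality we may replace $\pi$ by $-Ay$ in every moment. Stationarity then becomes
\[
A\la y,M\ra=0,\qquad AV+VA^\top=\tau a .
\]
If $\tau=1$, the second equation forces $V$ to be positive definite and $A$ to be stable, so $\la y,M\ra=0$. If $\tau=0$, the first moments vanish because $M\in\MM$. If in addition $V\ne0$, then $e^{sA}Ve^{sA^\top}=V$ for all $s\in\R$. So the range of $V$ is an invariant subspace on which $A$ has purely imaginary spectrum. Conversely, any $V$ as in (i) or (ii) defines a competitor of zero cost, by taking $\pi=-Ay$.
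\end{proof}

\subsection*{Examples}

\subsection*{Stable systems and energy-conserving couplings.}
Assume (C1). Condition (C2) holds if $B$ and $Q$ are bounded, $f$ has at most linear growth, and $Py\cdot A(x)y\ge2\alpha|y|^2$. One takes for $\Phi$ a small multiple of $\sqrt{1+|x|^2}$. This covers \eqref{scalar}.

It also holds for the usual models of interaction between a mean flow and fluctuations. There $B=0$, $f$ has at most linear growth, and $A=A_0+A_1(x)$, with $A_0$ positive definite and
\[
x\cdot Q(x)[y,y]=y\cdot A_1(x)y .
\]
One takes $\Phi=\frac12|x|^2$ and $P=\mathrm{Id}$. In this case $A(x)$ may well be unstable.

\subsection*{Failure of the classical action.}
Let $d=m=1$, $B=0$ and $Q=\sigma=1$. In \eqref{Lambda} with $\tau=1$, put $z=\la y^2,M\ra=v-f(x)$. Then $\la\pi y,M\ra=-\frac12$, so $z>0$ and $\la\pi^2,M\ra\ge1/(4z)$, with equality for a centred Gaussian. Hence $L=(2Az-1)^2/(8z)$, in agreement with \eqref{classical}.

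Along a transition, $\xi'=\theta^2$, and $w:=\theta'+A(\xi)\theta$ satisfies
\begin{equation}\label{area}
\frac12\theta(s)^2+\int_{\xi(0)}^{\xi(s)}A(x)\,\dd x=\int_0^sw\theta,\qquad
\Big|\int_0^sw\theta\Big|^2\le\big(\xi(S)-\xi(0)\big)\int_0^Sw^2 .
\end{equation}
So $\Delta(x_-,x_+)$ is at least \eqref{true} whenever $x_-<x_+$.

Suppose that $A$ is strictly increasing on $[x_-,x_+]$, with mean value $\bar A$. The function $\varphi(x)=2\int_{x_-}^x(\bar A-A)$ is positive in $(x_-,x_+)$ and vanishes at both ends. Let $\xi$ be the solution of $\xi'=\varphi(\xi)$ on $\R$ that joins $x_-$ to $x_+$, and let $\theta=\sqrt{\varphi(\xi)}$. Then $w=\bar A\theta$, and the cost is $\frac12\bar A^2(x_+-x_-)$. As $\theta$ vanishes at $\pm\infty$, we can truncate and close this orbit as in the proof of \eqref{atoms}. Thus $\Delta(x_-,x_+)$ equals \eqref{true}.

Now consider \eqref{scalar} with $A(x)=1+x^2$ and $x_0=0$. A curve with $\cA(u)<\infty$ is nonnegative, and along it
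\[
L(u,\dot u)\ge\tfrac12A(u)^2\dot u-\tfrac12A(u).
\]
Integrating up to the first time at which $u$ reaches a level $R$, we get
\[
\inf\{\cA(u):u(T)>R\}\ge\frac12\int_0^RA^2-\frac T2A(R)=\Big(\frac1{10}+o(1)\Big)R^5\qquad\text{as }R\to\infty .
\]
Since $\{u(T)>R\}$ is open in $\XX$, the same bound holds for the lower semicontinuous envelope of $\cA$.

On the other hand, take the solution of the averaged equation on $[0,T)$, followed by a final jump to $R+1$. By Theorem \ref{thm:LDP} and \eqref{true},
\[
\liminf_{\eps\downarrow0}\eps\log\Prob\big(X^\eps(T)>R\big)\ge-\Big(\frac1{18}+o(1)\Big)R^5 .
\]
So for large $R$ both the classical action and its relaxation underestimate this probability by an exponentially large factor. Neither is a rate function for \eqref{scalar}.

\subsection*{A jump of zero cost.}
Let
\[
\dot X=Y^2,\qquad\eps\,\dd Y=-(X^2-1)Y\,\dd t+\sqrt\eps\,\dd W,\qquad x_0<-1 .
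\]
Condition (C2) holds with $\Phi=\frac12(x-3)^2$ and $P=1$. Let $u\in\mathscr Z$. Then $u$ is nondecreasing, and by Corollary \ref{cor:avg} we have $|u|>1$ and $\dot u=1/(2(u^2-1))$ almost everywhere. The Cantor part is concentrated on $\{u=\pm1\}$, so it vanishes \cite[Proposition 3.92]{AFP}.

By \eqref{area}, a nontrivial jump of zero cost must start in $[-1,1)$. As $u$ spends no time in $[-1,1]$, it can only start at $-1$. Hence $u$ follows the averaged equation until it reaches $-1$, at the time $t_*=2\int_{x_0}^{-1}(x^2-1)\,\dd x$.

If $T>t_*$, then $u$ has to jump at $t_*$. By \eqref{area} it lands at the point $x_+>-1$ with
\[
\int_{-1}^{x_+}(x^2-1)\,\dd x=0,\qquad\text{that is,}\quad x_+=2 .
\]
From there it follows the averaged equation again. So $\mathscr Z$ is a single curve, and $X^\eps$ converges to it in probability. The limit crosses the unstable interval $(-1,1)$ instantaneously and overshoots it by one unit.

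\end{document}
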